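\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Exclusion with general long jumps]{Hydrodynamics and fluctuations of the boundary driven symmetric exclusion process with general long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the symmetric exclusion process on $\{1,\dots,N-1\}$ with a jump law $p(\cdot)$, coupled to infinitely extended reservoirs of arbitrary strength $\kappa_N$. We show that a hydrodynamic equation with transport can be obtained if and only if the truncated variance of $p(\cdot)$ is regularly varying. Under this assumption we classify the limits for every sequence $\kappa_N$, and we prove convergence uniformly in time, up to and including the stationary state. When $p(\cdot)$ is in the domain of attraction of a stable law, we also obtain the non-equilibrium fluctuations. For power laws this covers every exponent of the jumps and of the reservoirs.
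\end{abstract}

\keywords{Hydrodynamic limit, Non-equilibrium fluctuations, Boundary conditions, Exclusion with long jumps, Regular variation.}
\maketitle

\section{Introduction}

In the symmetric exclusion process, particles perform random walks with a symmetric jump law $p(\cdot)$, and no two of them may share a site. When a finite piece of the system is attached to two reservoirs with different densities, it becomes one of the basic models of transport out of equilibrium \cite{Li,Sp}. Its macroscopic behavior depends on the size of the jumps, which selects the transport operator, and on the strength of the reservoirs, which selects the boundary conditions.

For nearest-neighbor jumps, the transition from Dirichlet to Robin and Neumann conditions was found in \cite{BMNS}. Bernardin, Gon\c calves and Jim\'enez-Oviedo \cite{BGJ1} considered long jumps $p(z)=c_\gamma|z|^{-1-\gamma}$ with $\gamma>2$, and infinitely extended reservoirs of strength $\kappa N^{-\theta}$. They found five regimes. The case $0<\gamma<2$, where the regional fractional Laplacian appears, was treated in \cite{BGJ2,BCGS}, and the case $\gamma=2$ in \cite{GS}. The point $\gamma=1$, $\theta=0$ was left open in \cite{BCGS} for lack of a uniqueness theorem. Hydrostatic limits are given in \cite{BJ} and in the appendix of \cite{ZR}. These works concern exact power laws, and their hydrodynamic limits hold on a fixed time interval. The equilibrium fluctuations for $\gamma>2$ were obtained in \cite{BGJS}, where the non-equilibrium case and the case of infinite variance are stated as open problems. For nearest-neighbor jumps the non-equilibrium fluctuations are known \cite{FGN,GJMN}.

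The question we address is for which jump laws and which reservoirs a hydrodynamic limit holds. We prove that the right condition is the regular variation of $\sigma^2(y)=\sum_{|z|\le y}z^2p(z)$. It holds for every law with finite variance and for every law attracted to a stable law. It is sufficient, whatever the strength of the reservoirs (Theorem \ref{th:hl}). It is also necessary, unless the limit is a pure reaction equation (Theorem \ref{th:nec}). No pointwise information on $p(\cdot)$ is needed, so its support may be very sparse.

The limit is described by a transport coefficient $a$, a monotone potential $V$ and a boundary coefficient $b$. We recover the known regimes and settle the point $\gamma=1$, $\theta=0$. There are also new regimes, in which the reservoirs freeze a macroscopic part of the system and the Dirichlet conditions move inside the interval. The convergence is uniform over all positive times bounded away from zero, and usually over all times. It therefore describes every longer time scale as well.

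We then prove a central limit theorem around the mean profile, out of equilibrium and in the stationary state (Theorem \ref{th:fl}). For power laws it holds for all $\gamma>0$ and $\theta\in\RR$, which answers the two questions of \cite{BGJS}. Two borderline situations, neither of which occurs for power laws, are excluded from this last theorem. They are jump laws with slowly varying tails and, for the stationary state only, a part of the Neumann regime at the Cauchy index.

We do not use the entropy method. We reduce the problem to a single killed random walk, following an idea of Nagy \cite{Na}, Faggionato \cite{Fa} and Jara \cite{Ja}, and we study this walk through its Dirichlet form. The closest work in method is \cite{DPS}, on nearest-neighbor systems in Lipschitz domains. See also \cite{AZ} for Mosco convergence and fluctuations of the inclusion process with long jumps. Our estimates on difference quotients are in the spirit of \cite{BBM,Po}, and the second time scale in the Neumann regime comes from \cite{Ts}. Two estimates make general jump laws tractable: a modulus of continuity which uses only $\sigma^2(\cdot)$ (Lemma \ref{lem:mod}), and an averaged bound on correlations (Lemma \ref{lem:cor}).

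The paper is organized as follows. Section \ref{sec:res} contains the model and the results. Section \ref{sec:exact} gives exact formulas and the heuristics they suggest. The energy estimates are in Section \ref{sec:en}. We prove the hydrodynamic limit in Section \ref{sec:char}, its converse in Section \ref{sec:nec}, and the central limit theorem in Section \ref{sec:fl}. Appendix \ref{app:un} deals with uniqueness of weak solutions, and Appendix \ref{app:gen} with the equation for the correlations.

\section{Statement of results}\label{sec:res}

\subsection{The model}
Let $n=N-1$, $\Lambda_N=\{1,\dots,n\}$ and $\Omega_N=\{0,1\}^{\Lambda_N}$. Let $p(\cdot)$ be a symmetric probability on $\ZZ$ whose support generates $\ZZ$, and put
\[
r(x)=\sum_{z\ge x}p(z),\qquad \sigma^2(y)=\sum_{|z|\le y}z^2p(z),\qquad c(\rho,\rho')=\rho(1-\rho')+\rho'(1-\rho).
\]
Fix $\alpha,\beta\in(0,1)$ and a sequence $\kappa_N>0$. The generator is
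\begin{align*}
(L_Nf)(\eta)={}&\frac12\sum_{x,y\in\Lambda_N}p(x-y)\,[f(\eta^{x,y})-f(\eta)]\\
&+\kappa_N\sum_{x\in\Lambda_N}\big\{r(x)\,c(\eta(x),\alpha)+r(N-x)\,c(\eta(x),\beta)\big\}[f(\eta^x)-f(\eta)],
\end{align*}
where $\eta^{x,y}$ is obtained by exchanging $\eta(x)$ and $\eta(y)$, and $\eta^x$ by flipping $\eta(x)$. For $\kappa_N=\kappa N^{-\theta}$ this is the model of \cite{BGJ1}. Given a time scale $\Theta_N$, we denote by $\eta_t$ the process with generator $\Theta_NL_N$, and by $\PP_\mu$ its law when it starts from $\mu$. For large $N$ it is irreducible, and we call $\mu_N^{ss}$ its stationary measure.

Except in Theorem \ref{th:nec} and its proof, we assume that $\sigma^2(\cdot)$ is regularly varying: for some $\nu\in[0,2]$,
\begin{equation}\label{RV}
\lim_{y\to\infty}\sigma^2(uy)/\sigma^2(y)=u^{2-\nu}\qquad\text{for all }u>0.
\end{equation}
For $\nu>0$ this says that $p(\cdot)$ is in the domain of attraction of a $\nu$-stable law. A law with finite variance has $\nu=2$, and $c_\gamma|z|^{-1-\gamma}$ has $\nu=\gamma\wedge2$.

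We identify a function $f$ on $\Lambda_N$, and in particular a configuration, with the step function equal to $f(x)$ on $(\frac{x-1}n,\frac xn]$. These functions form a subspace $H_N$ of $L^2=L^2(0,1)$, with orthogonal projection $\Pi_N$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and the norm of $L^2$, $\wto$ for weak convergence, and $\check f(q)=f(1-q)$.

\subsection{Hydrodynamic equations}
The bulk and the reservoirs are measured by
\[
a_N=\Theta_N\frac{\sigma^2(n)}{n^2},\qquad V_N(x)=\Theta_N\kappa_N\,r(x),\qquad v_N=V_N(\lceil n/2\rceil),\qquad b_N=\int_0^1V_N(q)\,dq .
\]

\begin{definition}
The sequence $(\kappa_N,\Theta_N)$ is admissible if $a_N\to a$ and $v_N\to v$ with $0<a+v<\infty$, if $V_N$ converges a.e.\ to a non-increasing function $V:(0,1)\to[0,\infty]$, and if $b_N$ converges in $[0,\infty]$. We then set $b=\lim b_N$ if $a>0$ and $\nu>1$, and $b=0$ otherwise.
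\end{definition}

This is no restriction on $\kappa_N$. Indeed, choose
\[
\Theta_N^{-1}=\sigma^2(n)/n^2+\kappa_N\,r(\lceil n/2\rceil).
\]
Then $a_N+v_N=1$, and by Helly's theorem every subsequence has an admissible subsequence. All our results for admissible sequences hold along subsequences as well.

Let $q_*=\sup\{q:V(q)=\infty\}$, with $q_*=0$ if $V$ is finite, and let $I=(q_*,1-q_*)$. Since $v<\infty$, we have $q_*\le\frac12$. For $f\in L^2$ define
\[
\cB(f)=\frac a2\int_0^1(f')^2\,dq\quad\text{if }\nu=2,\qquad
\cB(f)=\frac{a(2-\nu)}4\iint_{(0,1)^2}\frac{(f(q)-f(q'))^2}{|q-q'|^{1+\nu}}\,dq\,dq'\quad\text{if }\nu<2.
\]
In the first formula the integral is infinite if $f\notin\mathcal H^1(0,1)$, and we always use the convention $0\cdot\infty=0$. When $\cB(f)<\infty$ we put
\[
\cF(f)=\cB(f)+\int_0^1\big\{V(f-\alpha)^2+\check V(f-\beta)^2\big\}\,dq+b\big\{(f(0)-\alpha)^2+(f(1)-\beta)^2\big\},
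\]
and otherwise $\cF(f)=\infty$. The last term makes sense because $b>0$ only if $a>0$ and $\nu>1$, and then functions with $\cB(f)<\infty$ are continuous on $[0,1]$. Let $\cE$ be the quadratic form obtained by setting $\alpha=\beta=0$ in $\cF$, and let $\cD=\{\cE<\infty\}$. The test functions are
\[
\cC=C^\infty([0,1])\quad\text{if }a>0,\ \nu>1,\ b<\infty,\qquad\cC=C_c^\infty(I)\quad\text{otherwise}.
\]
For $\cF(f)<\infty$ and $G\in\cD$, write $\cF'(f;G)=\frac12\frac d{d\ve}\cF(f+\ve G)|_{\ve=0}$. A profile is a measurable function from $[0,1]$ to $[0,1]$.

\begin{definition}\label{def:weak}
Let $q_*<\frac12$ and let $g$ be a profile. A measurable family of profiles $(\rho_t)_{t>0}$ is a weak solution of the hydrodynamic equation with initial condition $g$ if, for all $t>0$,
\begin{enumerate}[1.]
\item $\int_0^t\cF(\rho_s)\,ds<\infty$;
\item $\la\rho_t-g,G\ra+\int_0^t\cF'(\rho_s;G)\,ds=0$ for all $G\in\cC$.
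\end{enumerate}
\end{definition}

This is the weak form of the equation
\[
\partial_t\rho=a\,\mathbb L_\nu\rho+V(q)(\alpha-\rho)+V(1-q)(\beta-\rho)\quad\text{in }I,
\]
with $\rho=\alpha$ to the left of $I$ and $\rho=\beta$ to its right. Here $\mathbb L_2=\frac12\Delta$, and for $\nu<2$
\[
\mathbb L_\nu f(q)=\frac{2-\nu}2\ \mathrm{p.v.}\!\int_0^1\frac{f(q')-f(q)}{|q-q'|^{1+\nu}}\,dq'.
\]
If $a>0$ and $\nu>1$, the boundary conditions are of Neumann, Robin or Dirichlet type according to whether $b=0$, $0<b<\infty$ or $b=\infty$. For any $\nu$, we call \emph{Neumann case} the case $a>0$, $V=0$, $b=0$.

By Lemma \ref{lem:core}, $\cE$ is closed and the closure of $\cD$ is $L^2(I)$. Let $P_t$ be its semigroup on $L^2(I)$, extended by zero on the orthogonal complement. If $q_*<\frac12$, the \emph{stationary profile} $\bar\rho$ is the unique minimizer of $\cF$ which satisfies $\bar\rho(q)+\bar\rho(1-q)=\alpha+\beta$ (Proposition \ref{prop:stat}). In the Neumann case it is the constant $\frac{\alpha+\beta}2$. If $q_*=\frac12$ we set $\bar\rho=\alpha\mathbf 1_{(0,1/2)}+\beta\mathbf 1_{(1/2,1)}$. In all cases we define
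\begin{equation}\label{rho}
\rho_t=\bar\rho+P_t(g-\bar\rho),\qquad t>0,\qquad\rho_0=g.
\end{equation}
For $q_*<\frac12$ this is the unique weak solution (Lemma \ref{lem:un}). For $q_*=\frac12$ it equals $\bar\rho$ at all positive times.

\subsection{Hydrodynamic limit}
Let $\pi^N=\frac1n\sum_x\eta(x)\delta_{x/N}$ be the empirical measure, and let $\pi_t^N$ be its value at time $t$. A sequence of measures $\mu_N$ on $\Omega_N$ is \emph{associated} to a profile $g$ if $\la\pi^N,G\ra\to\la g,G\ra$ in $\mu_N$-probability for every $G\in C([0,1])$. Equivalently, $\eta\wto g$ in probability.

In the Neumann case the equation conserves the mass, while the particle system forgets it at a small rate $\lambda_N$. Consider the condition
\begin{equation}\label{S}
\nu\ne1,\quad\text{or}\quad b_N=O(N^{-\ve})\ \text{ for some }\ve>0.
\end{equation}
In the Neumann case we set $\lambda_N=2b_N$ if \eqref{S} holds, and otherwise we let $\lambda_N$ be the smallest eigenvalue of the matrix $-A_N$ defined in \eqref{AN}. In all other cases we set $\lambda_N=0$.

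\begin{thm}\label{th:hl}
Assume \eqref{RV} and let $(\kappa_N,\Theta_N)$ be admissible. Let $\mu_N$ be associated to a profile $g$. Then $\lambda_N\to0$, and the profiles
\[
\hat\rho^N_t=\rho_t+(1-e^{-\lambda_Nt})\int_0^1(\bar\rho-g)\,dq
\]
satisfy the following, for all $G\in C([0,1])$ and $\delta>0$.
\begin{enumerate}[1.]
\item For every $t_0>0$,
\[
\lim_{N\to\infty}\ \sup_{t\ge t_0}\ \PP_{\mu_N}\big(|\la\pi_t^N,G\ra-\la\hat\rho_t^N,G\ra|>\delta\big)=0 .
\]
In particular the law of $\eta_t$ is associated to $\rho_t$ for each fixed $t$.
\item If $q_*=0$, one can take $t_0=0$. Moreover, whenever $T_N\ge1$ and $\log T_N=o(N)$,
\[
\lim_{N\to\infty}\PP_{\mu_N}\Big(\sup_{0\le t\le T_N}|\la\pi_t^N,G\ra-\la\hat\rho_t^N,G\ra|>\delta\Big)=0 .
\]
\item The stationary measures $\mu_N^{ss}$ are associated to $\bar\rho$.
\end{enumerate}
\end{thm}

Under \eqref{RV}, the choice $\Theta_N=n^2/\sigma^2(n)$, $\kappa_N=(N\Theta_N)^{-1}$ gives a limit with $a=1$. The next theorem is the converse.

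\begin{thm}\label{th:nec}
Let $p(\cdot)$, $\kappa_N$ and $\Theta_N$ be arbitrary. Suppose that for each profile $g$ there are profiles $(\rho^g_t)_{t>0}$ with $\rho_t^g\wto g$ as $t\downarrow0$, such that the law of $\eta_t$ is associated to $\rho_t^g$ whenever $\mu_N$ is associated to $g$. Then either \eqref{RV} holds, or there is no transport in the limit: for some function $W\ge0$ we have $\rho_t^g-\rho_t^0=e^{-tW}g$ for all $g$ and $t$.
\end{thm}

\subsection{Fluctuations}
For $f\in L^2$ let $Y_t^N(f)=\sqrt n\,\la\eta_t-\EE_{\mu_N}\eta_t,f\ra$. Put $\chi(\rho)=\rho(1-\rho)$. For $f\in\cD$ and a profile $\rho$ with $\cF(\rho)<\infty$, define
\begin{align*}
\Gamma_\rho(f)={}&\Gamma^0_\rho(f)+\int_0^1f^2\big\{Vc(\rho,\alpha)+\check Vc(\rho,\beta)\big\}\,dq\\
&+b\big\{f(0)^2c(\rho(0),\alpha)+f(1)^2c(\rho(1),\beta)\big\},
\end{align*}
where $\Gamma_\rho^0(f)=a\int_0^1\chi(\rho)(f')^2dq$ if $\nu=2$, and
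\[
\Gamma^0_\rho(f)=\frac{a(2-\nu)}4\iint_{(0,1)^2}c(\rho(q),\rho(q'))\frac{(f(q)-f(q'))^2}{|q-q'|^{1+\nu}}\,dq\,dq'\quad\text{if }\nu<2.
\]
Note that $0\le\Gamma_\rho\le\cE$. We use the same symbol for a quadratic form and for its bilinear form.

\begin{thm}\label{th:fl}
Assume \eqref{RV} with $\nu>0$, and let $(\kappa_N,\Theta_N)$ be admissible with $q_*<\frac12$.
\begin{enumerate}[1.]
\item Let $\mu_N$ be associated to $g$. Assume that $\EE_{\mu_N}[Y_0^N(f)^2]\le C\|f\|^2$ for all $f$ and $N$, and that $(Y_0^N(f))_{f\in L^2(I)}$ converges to $Y_0$ in finite-dimensional distributions. Then $(Y_t^N(f))_{t\ge0,\,f\in L^2(I)}$ converges in finite-dimensional distributions to the Ornstein--Uhlenbeck process
\[
Y_t(f)=Y_0(P_tf)+Z_t(f).
\]
Here $Z$ is a centered Gaussian field, independent of $Y_0$, with
\begin{equation}\label{cov}
\EE[Z_t(f)Z_{t'}(f')]=\int_0^{t\wedge t'}\Gamma_{\rho_s}(P_{t-s}f,P_{t'-s}f')\,ds .
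\end{equation}
For $G_1,\dots,G_k\in\cC$, the process $(Y^N_\cdot(G_i))_{i\le k}$ converges in the Skorohod space $D([0,T],\RR^k)$.
\item Let $\mu_N=\mu_N^{ss}$, and in the Neumann case assume \eqref{S}. Then the hypotheses of item 1 hold with $g=\bar\rho$. The field $Y_0$ is centered Gaussian, and
\[
\EE[Y_0(f)^2]=\begin{cases}\chi(\frac{\alpha+\beta}2)\,\|f\|^2&\text{in the Neumann case},\\[2pt]
\int_0^\infty\Gamma_{\bar\rho}(P_sf)\,ds&\text{otherwise}.\end{cases}
\]
\end{enumerate}
\end{thm}

Item 1 applies, for instance, to deterministic initial configurations and to product measures with marginals $\Pi_Ng$.

\subsection{Complementary results}\label{sec:comp}
We first record three consequences of \eqref{RV}. For $\nu<2$ and $0<u<u'$, it gives
\[
\frac{n^2}{\sigma^2(n)}\,[r(un)-r(u'n)]\to\frac{2-\nu}2\int_u^{u'}y^{-1-\nu}dy.
\]
If $\nu>0$ one can take $u'=\infty$, by Potter's bounds \cite[Theorem 1.5.6]{BGT}. If $\nu=0$ the formula shows that $n^2r(n)/\sigma^2(n)\to\infty$, and then that $r$ is slowly varying. A dyadic decomposition also gives $r(x)\le C\sigma^2(x)/x^2$ for large $x$ if $\nu>0$. Together with Karamata's theorem \cite[Proposition 1.5.8]{BGT}, this yields:
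\begin{enumerate}[(R1)]
\item If $\nu<2$, then $r$ is regularly varying with index $-\nu$. Hence $V(q)=v(2q)^{-\nu}$ and $q_*=0$.
\item If $\nu>1$, then $m=\sum_{x\ge1}r(x)<\infty$ and $b_N^{-1}V_N(q)\,dq\to\delta_0$ weakly. Hence $V=0$ if $b_N$ is bounded.
\item If $\nu<1$, then $V_N/b_N\to(1-\nu)q^{-\nu}$ a.e.\ and in $L^1$.
\end{enumerate}
Here are some particular cases of Theorem \ref{th:hl}.

\medskip\noindent\textbf{Case 1: finite variance.} Let $p(\cdot)$ be any law with variance $\sigma^2<\infty$, and take $\Theta_N=N^2$. If $N\kappa_N\to k<\infty$, we get the heat equation with $a=\sigma^2$ and $b=mk$, so that $\frac{\sigma^2}2\partial_q\rho(0)=mk(\rho(0)-\alpha)$. If $N\kappa_N\to\infty$ and $\kappa_N$ is bounded, we get Dirichlet conditions and $V=0$, because $x^2r(x)\to0$.

\medskip\noindent\textbf{Case 2: power laws.} Let $p(z)=c_\gamma|z|^{-1-\gamma}$ and $\kappa_N=\kappa N^{-\theta}$. For $\gamma>2$ and $\theta\ge2-\gamma$, take $\Theta_N=N^2$. Then
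\[
a=\sigma^2,\qquad V(q)=\kappa c_\gamma\gamma^{-1}q^{-\gamma}\,\mathbf 1_{\theta=2-\gamma},\qquad b=\lim\kappa mN^{1-\theta}.
\]
For $\theta<2-\gamma$, the scale $N^{\gamma+\theta}$ gives $a=0$ and $V(q)=\kappa c_\gamma\gamma^{-1}q^{-\gamma}$. These are the five regimes of \cite{BGJ1}. For $\gamma<2$ and $\theta\ge0$, the scale $N^\gamma$ gives $a=2c_\gamma/(2-\gamma)$ and $V(q)=\kappa c_\gamma\gamma^{-1}q^{-\gamma}\mathbf 1_{\theta=0}$, with $b=\lim\kappa mN^{\gamma-1-\theta}$ if $\gamma>1$. This includes $\gamma=1$, $\theta=0$. The remaining cases are similar. For every power law, $q_*=0$, and \eqref{S} holds in the Neumann case.

\medskip\noindent\textbf{Case 3: a frozen region.} Let $p(z)$ be proportional to $e^{-|z|}$, and take $\kappa_N=e^{kN}$ with $0<k<\frac12$ and $\Theta_N=N^2$. Then $V=\infty$ on $(0,k)$ and $V=0$ on $(k,1)$. The density solves the heat equation on $(k,1-k)$, with Dirichlet conditions at $k$ and $1-k$.

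\medskip\noindent\textbf{Notations.} We write $A\lesssim B$ if $A\le CB$ with a constant that does not depend on $N$. Throughout, $N$ is taken large enough.

\section{Exact formulas and heuristics for the hydrodynamic equations}\label{sec:exact}

\subsection{The mean profile}
For $f\in H_N$ let
\begin{equation}\label{AN}
A_Nf(x)=\Theta_N\sum_{y\in\Lambda_N}p(y-x)[f(y)-f(x)]-(V_N+\check V_N)(x)f(x).
\end{equation}
This is the generator of a killed random walk. It is symmetric and negative definite. We put $P_t^N=e^{tA_N}\Pi_N$, which is a contraction in $L^2$ and in $L^\infty$. From the definition of $L_N$,
\[
\Theta_NL_N\eta(x)=A_N\eta(x)+S_N(x),\qquad S_N=\alpha V_N+\beta\check V_N .
\]
Hence $\bar\rho^N=-A_N^{-1}S_N$ is the mean of $\eta$ under $\mu_N^{ss}$, and for $\xi\in\Omega_N$
\begin{equation}\label{mean}
\varrho_t^\xi:=\EE_\xi\eta_t=\bar\rho^N+P_t^N(\xi-\bar\rho^N).
\end{equation}

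For $u\in(0,1]$ let $\nabla_uf(q)=[f(q+u)-f(q)]/u$, and let $\nabla_0f=f'$. Define
\[
D_f(u)=\int_0^{1-u}(\nabla_uf)^2dq,\qquad\omega_f(u)=u\sqrt{D_f(u)},\qquad K_N=\frac{2\Theta_N}{n^2}\sum_{h=1}^nh^2p(h)\,\delta_{h/n},
\]
with $D_f(0)=\infty$ if $f\notin\mathcal H^1(0,1)$. For $f\in H_N$ put
\begin{gather*}
\cB_N(f)=\frac{\Theta_N}n\sum_{x<y}p(y-x)[f(y)-f(x)]^2=\Theta_N\sum_{h=1}^np(h)\,\omega_f(\tfrac hn)^2=\frac12\int D_f\,dK_N,\\
\cF_N(f)=\cB_N(f)+\int_0^1\big\{V_N(f-\alpha)^2+\check V_N(f-\beta)^2\big\}\,dq,
\end{gather*}
and let $\cF_N=\infty$ outside $H_N$. Let $\cE_N$ be the form obtained for $\alpha=\beta=0$. Then $\cE_N(f)=\la f,-A_Nf\ra$ on $H_N$, and $\bar\rho^N$ is the unique minimizer of $\cF_N$. By the spectral theorem,
\begin{equation}\label{spec}
\int_0^\infty\cE_N(P_s^Nf)\,ds\le\tfrac12\|f\|^2,\qquad\cE_N(P_t^Nf)\le\min\big\{t^{-1}\|f\|^2,\ \cE_N(\Pi_Nf)\big\}.
\end{equation}

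Since $K_N([0,u])=\Theta_N\sigma^2(un)/n^2$, assumption \eqref{RV} gives $K_N\to K$ weakly on $[0,1]$. Here $K=a\delta_0$ if $\nu=2$, and $K=a(2-\nu)u^{1-\nu}du$ if $\nu<2$. In both cases $\cB(f)=\frac12\int D_f\,dK$.

These formulas suggest the result. The mean profile is the gradient flow of $\frac12\cF_N$, and the bulk part of $\cF_N$ tends to $\cB$. The measure $V_N\,dq$ tends to $V\,dq$ inside the interval, but it may also leave some mass at $0$. This mass is felt when functions of finite energy have boundary values, that is, when $a>0$ and $\nu>1$. Sections \ref{sec:en} and \ref{sec:char} make this precise.

\subsection{Martingales}
Let $s\mapsto F_s\in H_N$ be deterministic, bounded and piecewise continuous. Then
\[
M_t^N(F)=\sqrt n\int_0^t\big\la F_s,\,d\eta_s-(A_N\eta_s+S_N)\,ds\big\ra
\]
is a martingale whose jumps are at most $2\|F\|_\infty/\sqrt n$. Adding the squares of the jumps, weighted by their rates, gives its predictable quadratic variation $\int_0^t\Gamma^N_{\eta_s}(F_s)\,ds$, where
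\begin{equation}\label{GN}
\begin{split}
\Gamma_\eta^N(f)={}&\frac12\int K_N(du)\int_0^{1-u}(\nabla_uf)^2\,c(\eta(q),\eta(q+u))\,dq\\
&+\int_0^1f^2\big\{V_Nc(\eta,\alpha)+\check V_Nc(\eta,\beta)\big\}\,dq\ \le\ \cE_N(f).
\end{split}
\end{equation}
The exponential martingale and the bound $e^y-1-y\le y^2$ for $|y|\le1$ give, for any initial condition,
\begin{equation}\label{exp}
\EE\,e^{\lambda M_t^N(F)}\le\exp\Big(\lambda^2\int_0^t\cE_N(F_s)\,ds\Big)\qquad\text{if }2|\lambda|\,\|F\|_\infty\le\sqrt n .
\end{equation}
By Duhamel's formula,
\begin{equation}\label{Z}
Z_t^N(f):=\sqrt n\,\la\eta_t-\varrho_t^{\eta_0},f\ra=M_t^N(F),\qquad\text{with }F_s=P^N_{t-s}f .
\end{equation}

\begin{lem}\label{lem:conc}
The following bounds hold for every initial distribution and every $t\ge0$.
\begin{enumerate}[i)]
\item $\EE[Z_t^N(f)^2]\le\frac12\|f\|^2$. If $\|G\|_\infty\le1$ and $0<\delta\le1$, then
\[
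\PP(|Z_t^N(G)|>\delta\sqrt n)\le2e^{-n\delta^2/4}.
\]
\item Under $\mu_N^{ss}$, the variance of $\sqrt n\la\eta,f\ra$ is at most $\frac12\|f\|^2$.
\item For an admissible sequence and $G\in\cC$, there is a constant $C$ such that, for all $k\ge1$,
\[
\PP\Big(\sup_{t\le s\le t+n^{-3}}|Z^N_s(G)-Z^N_t(G)|>\frac{Ck}{\sqrt n}\Big)\le Ce^{-k}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Item i) follows from \eqref{spec}--\eqref{Z}, with $\lambda=\pm\delta\sqrt n/2$. Letting $t\to\infty$ at fixed $N$ gives ii).

For iii), note that $\Theta_N\lesssim n^2$, since $a_N$ is bounded. The integral of $V_N+\check V_N$ over the support of $\Pi_NG$ is also bounded. Indeed, either $b_N$ is bounded, or $G$ has compact support in $I$, where $V_N$ and $\check V_N$ are locally bounded by monotonicity. Thus the transitions which change $\la\eta,G\ra$ have total rate $O(n^3)$, and each changes it by $O(1/n)$. In a time $n^{-3}$ their number is dominated by a Poisson variable with bounded mean, and $\la\varrho_s^{\eta_0},G\ra$ varies by $O(1/n)$.
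\end{proof}

\section{Energy estimates}\label{sec:en}

The first lemma replaces pointwise lower bounds on $p(\cdot)$. At each scale we need only one good jump length.

\begin{lem}\label{lem:mod}
Let $f\in H_N$ and $0<\tau<\nu$. With constants depending only on $p(\cdot)$ and $\tau$:
\begin{enumerate}[i)]
\item $\omega_f(1/n)^2\lesssim\cB_N(f)/\Theta_N$;
\item $\omega_f(u)^2\lesssim(u\vee n^{-1})^\tau\,\cB_N(f)/a_N$ for $0<u\le1$;
\item for $x,y\in\Lambda_N$,
\[
|f(x)-f(y)|^2\lesssim\frac{\cB_N(f)}{a_N}\times\begin{cases}(|x-y|/n)^{\tau-1}&\text{if }\tau>1,\\ n^{1-\tau}&\text{if }\tau<1.\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $w(h)=\omega_f(h/n)$, $w(0)=0$, and $E=\sum_hp(h)w(h)^2=\cB_N(f)/\Theta_N$.

i) Choose $z_1,\dots,z_k$ in the support of $p(\cdot)$ with sum $1$, and let $n\ge2\max|z_i|$. For each $x<n$ we can order these steps so that the path from $x$ to $x+1$ stays in $\Lambda_N$. While steps of both signs remain, we move towards the center, and afterwards the path is monotone. Each bond is used by a bounded number of these paths. So the Cauchy--Schwarz inequality gives $w(1)^2\lesssim E$.

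ii) By the triangle inequality, $w(h+h')\le w(h)+w(h')$. Let $\Omega(\ell)=\max_{h\le\ell}w(h)$. Let $y_0$ be the smallest positive point in the support of $p(\cdot)$, and put $\Psi(y)=y^2/\sigma^2(y)$ for $y\ge y_0$. For real $\ell\in[2y_0,n]$ we have
\[
\sum_{1\le h\le\ell/2}h^2p(h)\,\frac{w(h)^2}{h^2}\le E,\qquad\sum_{1\le h\le\ell/2}h^2p(h)=\tfrac12\sigma^2(\ell/2).
\]
Hence some $h\le\ell/2$ satisfies $w(h)^2/h^2\le2E/\sigma^2(\ell/2)$. Dividing any integer up to $\ell$ by this $h$, with remainder, we get
\[
\Omega(\ell)\le\frac\ell h\,w(h)+\Omega(\ell/2)\le2\sqrt{2E\,\Psi(\ell/2)}+\Omega(\ell/2).
\]
For $\ell<2y_0$, item i) gives $\Omega(\ell)\lesssim\sqrt{E\,\Psi(y_0)}$. The function $\Psi$ is regularly varying with index $\nu$, so Potter's bound gives $\Psi(y)\lesssim(y/n)^\tau\Psi(n)$ for $y_0\le y\le n$. Iterating and summing a geometric series, we obtain
\[
\Omega(\ell)^2\lesssim(\ell/n)^\tau E\,\Psi(n)=(\ell/n)^\tau\,\cB_N(f)/a_N,\qquad1\le\ell\le n .
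\]
This proves ii), because $\omega_f^2$ is affine between consecutive multiples of $1/n$.

iii) Let $f_J$ be the average of $f$ over a discrete interval $J$. If $J'\subset J$, $|J|=\ell$ and $|J'|\ge\ell/2$, then
\[
|f_{J'}-f_J|^2\le\frac2{\ell^2}\sum_{\substack{z<z'\\ z,z'\in J}}[f(z)-f(z')]^2\le\frac{2n}\ell\,\Omega(\ell)^2\lesssim(\ell/n)^{\tau-1}\,\cB_N(f)/a_N .
\]
Start from the interval with end points $x$ and $y$. Halve it repeatedly down to $\{x\}$, and also down to $\{y\}$, and sum the square roots of these bounds.
\end{proof}

\begin{lem}\label{lem:comp}
Let $a>0$ and $\nu>0$. Then $\|f-\la f,1\ra\|^2\lesssim\cB_N(f)$ for $f\in H_N$. If $f_N\in H_N$, $f_N\wto f$ and $\cB_N(f_N)$ is bounded, then $f_N\to f$ in $L^2$. If moreover $\nu>1$, then $f$ is continuous on $[0,1]$ and the convergence is uniform.
\end{lem}

\begin{proof}
Let $f^{(k)}$ be obtained by averaging $f$ over each of $k$ equal subintervals of $(0,1)$. Then $\|f-f^{(k)}\|^2\le k\int_0^{1/k}\omega_f(u)^2du$. By Lemma \ref{lem:mod} ii), the choice $k=1$ gives the first claim, and large $k$ gives the second. The third follows from Lemma \ref{lem:mod} iii) and the Arzel\`a--Ascoli theorem.
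\end{proof}

\begin{lem}\label{lem:lsc}
Let $J_N$ be finite measures on $\{\frac1n,\dots,1\}$ which converge weakly to a measure $J$ on $[0,1]$.
\begin{enumerate}[i)]
\item If $f_N\wto f$, then $\liminf\int D_{f_N}\,dJ_N\ge\int D_f\,dJ$.
\item If $G\in C^\infty([0,1])$, then $\int D_{\Pi_NG}\,dJ_N\to\int D_G\,dJ$.
\end{enumerate}
\end{lem}

\begin{proof}
If $u_N\to u$, then $\nabla_{u_N}f_N\to\nabla_uf$ in the sense of distributions on $(0,1-u)$, also when $u=0$. Hence $\liminf D_{f_N}(u_N)\ge D_f(u)$. Item i) is trivial if $J=0$. Otherwise we normalize the measures, and apply Skorohod's representation and Fatou's lemma. For ii), we have $|\nabla_u\Pi_NG-\nabla_uG|\le\|G''\|_\infty/n$ when $u$ is a positive multiple of $1/n$, and $D_G$ is continuous on $[0,1]$.
\end{proof}

We also need a simple fact about potentials. If $U_N\ge0$, $U_N\to U$ a.e.\ in $[0,\infty]$ and $f_N\wto f$, then
\begin{equation}\label{pot}
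\liminf\int_0^1U_Nf_N^2\,dq\ge\int_0^1Uf^2\,dq .
\end{equation}
Indeed, $\sqrt{U_N\wedge k}\,f_N\wto\sqrt{U\wedge k}\,f$ for every $k$, and we let $k\to\infty$.

\section{Characterization of limit points}\label{sec:char}

\subsection{Convergence of the forms}
Consider closed quadratic forms $\cE_N,\cE:L^2\to[0,\infty]$, not necessarily densely defined. Their resolvents and semigroups are extended by zero on the orthogonal complement of the domain. One says that $\cE_N\to\cE$ \emph{in the sense of Mosco} if two conditions hold:
\begin{itemize}
\item $f_N\wto f$ implies $\liminf\cE_N(f_N)\ge\cE(f)$;
\item each $f$ is the strong limit of a sequence $f_N$ with $\cE_N(f_N)\to\cE(f)$.
\end{itemize}
By \cite[Theorem 2.4.1]{Mo}, this is equivalent to the strong convergence of the resolvents. By the Laplace transform and functional calculus, it is also equivalent to $P_t^N\to P_t$ strongly for every $t>0$. It implies that $A_NP_t^N\to AP_t$ strongly for $t>0$, where $A$ is the generator of $\cE$.

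\begin{lem}\label{lem:unif}
Let $\cE_N\to\cE$ in the sense of Mosco, and let $f$ be orthogonal to $\ker\cE$. Then $P_t^Nf\to P_tf$ uniformly in $t\ge t_0$, for every $t_0>0$. If $f$ is in the closure of the domain of $\cE$, one can take $t_0=0$.
\end{lem}

\begin{proof}
The bound $\|\partial_tP_t^Nf\|\le\|f\|/t$ gives uniform convergence on compact subsets of $(0,\infty)$. For large times, we use that $\|P_t^Nf\|$ is non-increasing and that $P_tf\to0$ as $t\to\infty$. For small times, we use that $\|P_t^Nf-f\|$ is non-decreasing and that $P_tf\to f$ as $t\downarrow0$.
\end{proof}

In the rest of this section $(\kappa_N,\Theta_N)$ is admissible.

\begin{prop}\label{prop:mosco}
If $f_N\wto f$, then $\liminf\cF_N(f_N)\ge\cF(f)$. If $q_*<\frac12$, then $\cF$ is not identically infinite, and each $f$ with $\cF(f)<\infty$ is the strong limit of a sequence $f_N$ with $\cF_N(f_N)\to\cF(f)$. For any $q_*$, we have $\cE_N\to\cE$ in the sense of Mosco, and $\cE_N(\Pi_NG)\to\cE(G)$ for $G\in\cC$.
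\end{prop}

\begin{proof}
For the lower bound we may assume that $\cF_N(f_N)$ is bounded. Lemma \ref{lem:lsc} and \eqref{pot} give the first two terms of $\cF$, and this suffices if $b=0$. Otherwise $a>0$ and $\nu>1$, so $f_N\to f$ uniformly by Lemma \ref{lem:comp}. By (R2),
\[
\frac1{b_N}\int_0^1V_N(f_N-\alpha)^2dq\to(f(0)-\alpha)^2,
\]
and similarly at $1$. If $b<\infty$, then $V=0$ and the reservoir terms converge to the boundary term of $\cF$. If $b=\infty$, we get $f(0)=\alpha$ and $f(1)=\beta$, so the boundary term vanishes.

Now let $q_*<\frac12$. Fix a smooth profile $\psi$, equal to $\alpha$ near $[0,q_*]$ and to $\beta$ near $[1-q_*,1]$. Then $\{\cF<\infty\}=\psi+\cD$. We claim that
\[
\cF_N(\Pi_N(\psi+G))\to\cF(\psi+G)\qquad\text{for }G\in\cC .
\]
For the bulk term this is Lemma \ref{lem:lsc} ii). If $\cC=C^\infty([0,1])$, the reservoir terms converge by (R2). If $\cC=C_c^\infty(I)$, then $\psi+G-\alpha$ vanishes near $[0,q_*]$, and $V_N$ is uniformly bounded elsewhere. So dominated convergence applies, and likewise on the right.

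The map $f\mapsto\cF(\psi+f)$ is continuous on $\cD$ for the norm $(\|f\|^2+\cE(f))^{1/2}$, and $\cC$ is dense in $\cD$ by Lemma \ref{lem:core}. A diagonal argument gives the required sequence. The statements on $\cE$ are the case $\alpha=\beta=0$, $\psi=0$. If $q_*=\frac12$, then $\cD=\{0\}$ and only the lower bound is needed.
\end{proof}

If $a>0$, the kernel of $\cB$ consists of the constants. If $a=0$, then $V+\check V\ge v>0$. Therefore $\ker\cE$ consists of the constants in the Neumann case, and it is trivial otherwise.

\subsection{The stationary profile}

\begin{prop}\label{prop:stat}
The profile $\bar\rho$ is well defined, and $\bar\rho^N\wto\bar\rho$. If $q_*<\frac12$, then $\cF_N(\bar\rho^N)$ is bounded.
\end{prop}

\begin{proof}
The map $f\mapsto\alpha+\beta-\check f$ preserves $\cF_N$, so it fixes $\bar\rho^N$. Suppose first that $q_*<\frac12$. By Proposition \ref{prop:mosco}, $\cF_N(\bar\rho^N)$ is bounded, and every weak limit point of $\bar\rho^N$ minimizes $\cF$. Such a limit point is fixed by the same map. Two minimizers differ by an element of $\ker\cE$, hence by a constant, and the symmetry forces this constant to be zero.

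Suppose now that $q_*=\frac12$. Fix a small $\ve>0$. Let $\psi$ be a smooth profile equal to $\alpha$ on $[0,\frac12-\ve]$ and to $\beta$ on $[\frac12+\ve,1]$. Put $\vartheta_N=V_N(\frac12-2\ve)$, which tends to infinity. Since $V_N$ is monotone and $v_N$ is bounded,
\[
\vartheta_N\int_0^{1/2-2\ve}(\bar\rho^N-\alpha)^2dq\le\cF_N(\bar\rho^N)\le\cF_N(\Pi_N\psi)\le C(\ve)+4\ve\vartheta_N .
\]
Thus $\limsup\int_0^{1/2}(\bar\rho^N-\alpha)^2dq\le6\ve$. Let $\ve\to0$ and use the symmetry.
\end{proof}

\subsection{The Neumann case}

\begin{lem}\label{lem:slow}
In the Neumann case, $\lambda_N\to0$ and $\sup_{t\ge0}\|P_t^N1-e^{-\lambda_Nt}\|\to0$. If \eqref{S} holds, then in addition:
\begin{enumerate}[i)]
\item $\cE_N/b_N$ converges in the sense of Mosco to the form equal to $2f^2$ on constants and to $\infty$ elsewhere;
\item if $f_N\in H_N$ are profiles with $f_N\wto f$ and $\cB_N(f_N)\lesssim b_N$, then $f$ is constant, and $\la V_N/b_N,f_N\ra$ and $\la\check V_N/b_N,f_N\ra$ both tend to $f$.
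\end{enumerate}
\end{lem}

\begin{proof}
Assume \eqref{S}. Then $b_N\to0$; for $\nu<1$ this follows from (R3) and $V=0$. Let $f_N\in H_N$ satisfy $f_N\wto f$ and $\cB_N(f_N)\lesssim b_N$. By Lemma \ref{lem:lsc}, $\cB(f)=0$, so $f$ is constant.

If $\nu\ge1$, Lemma \ref{lem:mod} iii) shows that $f_N\to f$ uniformly; for $\nu=1$ we choose $\tau\in(1-\ve,1)$. This gives ii) and the lower bound in i). If $\nu<1$, the same two conclusions follow from (R3) and \eqref{pot}. Since $\cE_N(1)=2b_N$, item i) follows. Applying Lemma \ref{lem:unif} to $\cE_N/b_N$, we get $\sup_t\|P^N_{t/b_N}1-e^{-2t}\|\to0$.

If \eqref{S} fails, then $\nu=1$. Since $\cE(1)=0$, Proposition \ref{prop:mosco} gives $\lambda_N\to0$. Let $\varphi_N$ be a normalized eigenfunction for $\lambda_N$ with $\la\varphi_N,1\ra\ge0$. We have $\cB_N(\varphi_N)\le\lambda_N$, so $\varphi_N\to1$ by the Poincar\'e inequality of Lemma \ref{lem:comp}. Finally, $\|P_t^N1-e^{-\lambda_Nt}\|\le2\|\varphi_N-1\|$ for all $t$.
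\end{proof}

\subsection{Proof of Theorem \ref{th:hl}}
By uniform continuity of $G$, we may replace $\la\pi^N,G\ra$ by $\la\eta,G\ra$. Item 3 then follows from Proposition \ref{prop:stat} and Lemma \ref{lem:conc} ii).

By \eqref{mean} and \eqref{Z},
\begin{equation}\label{dec}
\la\eta_t,G\ra=\la\bar\rho^N,G\ra+\la\eta_0-\bar\rho^N,P_t^NG\ra+n^{-1/2}Z_t^N(G).
\end{equation}
Let $Q_t^NG=P_tG-(1-e^{-\lambda_Nt})\la G,1\ra$. We claim that
\[
\sup_{t\ge t_0}\|P_t^NG-Q_t^NG\|\to0,
\]
where $t_0=0$ is allowed if $q_*=0$. Outside the Neumann case, this is Proposition \ref{prop:mosco} combined with Lemma \ref{lem:unif}. In the Neumann case, we apply Lemma \ref{lem:unif} to $G-\la G,1\ra$ and Lemma \ref{lem:slow} to the constant part.

The functions $Q_t^NG$ lie in a fixed compact subset of $L^2$. Moreover $\eta_0-\bar\rho^N$ is bounded and converges weakly to $g-\bar\rho$ in probability. Hence the sum of the first two terms in \eqref{dec} differs from
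\[
\la\bar\rho,G\ra+\la g-\bar\rho,Q_t^NG\ra=\la\hat\rho_t^N,G\ra
\]
by a quantity whose supremum over $t\ge t_0$ vanishes in probability. The last term of \eqref{dec} has variance $O(1/n)$, uniformly in $t$. This proves item 1 and the first claim of item 2.

For the second claim, an approximation of $G$ in $L^1$ reduces the problem to $G\in C_c^\infty(0,1)$, which belongs to $\cC$ when $q_*=0$. Cover $[0,T_N]$ by $e^{o(N)}$ intervals of length $n^{-3}$. Apply Lemma \ref{lem:conc} i) at their end points, and Lemma \ref{lem:conc} iii) inside them, with $k$ a small multiple of $\delta n$. Each exceptional event has exponentially small probability in $N$, so a union bound ends the proof.\qed

\section{Necessity of regular variation}\label{sec:nec}

We prove Theorem \ref{th:nec}. The identities of Section \ref{sec:exact}, Lemma \ref{lem:lsc} and \eqref{pot} do not use \eqref{RV}.

\medskip\noindent\emph{Step 1: the forms converge.} Put $S_tg=\rho_t^g-\rho_t^0$. If $g_N\in H_N$ are profiles with $g_N\wto g$, then the product measures with marginals $g_N$ are associated to $g$. Taking expectations, \eqref{mean} gives $P_t^Ng_N\wto S_tg$.

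With $g_N=\Pi_Ng$, this shows that $S_t$ extends to a symmetric contraction of $L^2$, the weak limit of $P_t^N$. With $g_N=P_s^Ng$, it shows that $S_{t+s}=S_tS_s$. Hence
\[
\|P_t^Nf\|^2=\la P^N_{2t}f,f\ra\to\|S_tf\|^2,
\]
and $P_t^N\to S_t$ strongly. The semigroup $S_t$ is weakly continuous at $0$, and therefore strongly continuous. So it has a densely defined closed form $\cE_\infty$, and $\cE_N\to\cE_\infty$ in the sense of Mosco.

\medskip\noindent\emph{Step 2: local bounds.} We claim that $K_N([0,u_1])$ is bounded for each $u_1<1$. If not, the normalized restrictions of $K_N$ to $[0,u_1]$ converge to a probability $J$, along a subsequence on which $K_N([0,u_1])\to\infty$. Each $f$ in the domain of $\cE_\infty$ is a limit of functions $f_N$ with $\cE_N(f_N)$ bounded. So $\int D_f\,dJ=0$ by Lemma \ref{lem:lsc}. By lower semicontinuity, this equation defines a closed subspace of $L^2$. That subspace does not contain $f(q)=q$, for which $D_f(u)=1-u$. This contradicts the density of the domain.

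Similarly, $V_N(q)$ is bounded for each $q>0$, since otherwise every $f$ in the domain would vanish on $(0,q)$.

\medskip\noindent\emph{Step 3: identification.} Take any subsequence along which $K_N\to K$ vaguely on $[0,1)$ and $V_N\to V$ a.e., and put $W=V+\check V$. This function is locally bounded on $(0,1)$. Lemma \ref{lem:lsc} i), applied to restrictions of $K_N$, and \eqref{pot} give
\begin{equation}\label{id}
\cE_\infty(f)\ge\frac12\int_{[0,1)}D_f\,dK+\int_0^1Wf^2dq .
\end{equation}
For $f\in C_c^\infty(0,1)$, the function $D_f$ vanishes near $1$, and $\cE_N(\Pi_Nf)$ tends to the right-hand side of \eqref{id}. So \eqref{id} is an equality for such $f$.

If $G,H\in C_c^\infty(0,1)$ and the support of $H$ lies to the right of that of $G$, polarization gives
\[
\cE_\infty(G,H)=-\frac12\int u^{-2}\Big(\int G(q)H(q+u)\,dq\Big)K(du).
\]
Letting $G$ approach a Dirac mass at $0$, we see that $\cE_\infty$ determines $K$ on $(0,1)$. It therefore determines $\frac12K(\{0\})\int(G')^2+\int WG^2$. Replacing $G$ by $G(q)\sin(kq)$ and letting $k\to\infty$, we recover $K(\{0\})$. Thus $K_N\to K$ vaguely along the whole sequence.

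\medskip\noindent\emph{Step 4: conclusion.} Suppose that $K=0$. The space $C_c^\infty(0,1)$ is dense in $L^2((1+W)dq)$, and $\cE_\infty$ is closed. So \eqref{id} and its equality case give $\cE_\infty(f)=\int Wf^2dq$ for all $f$. That is, $S_t=e^{-tW}$.

Suppose that $K\neq0$, and let $k(u)=K([0,u])$. At the continuity points of $k$ in $(0,1)$ we have $\Theta_N\sigma^2(un)/n^2\to k(u)$. Fix such a point $u$ with $k(u)>0$. For large real $y$, choose $n$ with $un\le y<u(n+1)$. By monotonicity of $\sigma^2(\cdot)$,
\[
\sigma^2(\lambda y)/\sigma^2(y)\to k(\lambda u)/k(u)\in(0,\infty)
\]
for all but countably many $\lambda\in(1,1/u)$. By the characterization theorem \cite[Theorem 1.4.1]{BGT}, convergence to a finite positive limit for a set of $\lambda$ of positive measure implies regular variation. The index lies in $[0,2]$, because $\sigma^2(y)$ is non-decreasing and at most $y^2$.\qed

\section{Replacement lemma and fluctuations}\label{sec:fl}

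In this section the assumptions of Theorem \ref{th:fl} are in force. We use the following remark several times. Suppose that $\Phi_N(\xi^N)\to0$ for every deterministic sequence of configurations $\xi^N\wto g$. Then $\Phi_N\to0$ in probability under any measures associated to $g$. This holds because the weak topology on profiles is metrizable.

\subsection{Correlations}
For $\xi\in\Omega_N$ and $x\ne y$, let $\phi_t^\xi(x,y)$ be the covariance of $\eta_t(x)$ and $\eta_t(y)$ under $\PP_\xi$. By \eqref{mean}, \eqref{spec} and Proposition \ref{prop:stat},
\begin{equation}\label{enrho}
\cB_N(\varrho_s^\xi)\lesssim1+s^{-1},\qquad\int_0^t\cB_N(\varrho_s^\xi)\,ds\lesssim1+t,
\end{equation}
uniformly in $\xi$.

\begin{lem}\label{lem:cor}
If $a>0$, then for every $t>0$
\[
\lim_{N\to\infty}\ \max_{\xi\in\Omega_N}\ \max_{1\le h<n}\ \frac1n\sum_{x=1}^{n-h}|\phi_t^\xi(x,x+h)|=0 .
\]
\end{lem}

\begin{proof}
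Let $\ve_N(s)\le1$ be the largest entry of the matrix $e^{sA_N}$. It is non-increasing in $s$. We first show that $\ve_N(s)\to0$ for $s>0$. A column $f$ of this matrix is non-negative and has sum at most $1$. By \eqref{spec} and Lemma \ref{lem:mod} i),
\[
\sum_x[f(x+1)-f(x)]^2\lesssim(s\Theta_N)^{-1}.
\]
Averaging over $k$ consecutive sites gives $\max f\le k^{-1}+Ck(s\Theta_N)^{-1/2}$. Now $\Theta_N\to\infty$, because $a>0$ and $\sigma^2(n)=o(n^2)$. This proves the claim.

Let $T_s$ be the transition matrix, on unordered pairs of sites, of two exclusion particles killed at rate $V_N+\check V_N$. By Lemma \ref{lem:gen},
\begin{equation}\label{duh}
\phi_t^\xi(x,y)=-\int_0^t\sum_{z<w}T_{t-s}(\{x,y\},\{z,w\})\,\Theta_N\,p(w-z)\,[\varrho_s^\xi(w)-\varrho_s^\xi(z)]^2\,ds .
\end{equation}
In particular $\phi_t^\xi\le0$, which is the classical negative correlation property \cite[Chapter VIII]{Li}.

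Apply this property to the process with $\alpha=\beta=0$, started with two particles at $z$ and $w$. Its two-point function is $T_s(\cdot,\{z,w\})$. Its mean profile $\varrho$ is a sum of two columns of $e^{sA_N}$. Therefore
\[
\sum_xT_s(\{x,x+h\},\{z,w\})\le\sum_x\varrho(x)\varrho(x+h)\le4\ve_N(s).
\]
Insert this in \eqref{duh}, split the time integral at $t/2$ and use \eqref{enrho}:
\begin{align*}
\frac1n\sum_x|\phi_t^\xi(x,x+h)|&\le4\int_0^t\ve_N(t-s)\,\cB_N(\varrho_s^\xi)\,ds\\
&\le C(t)\Big(\ve_N(t/2)+\int_0^{t/2}\ve_N(s)\,ds\Big).
\end{align*}
The right-hand side tends to zero by dominated convergence.
\end{proof}

\begin{lem}[Replacement lemma]\label{lem:rep}
If $\xi^N\wto g$, $t>0$ and $G\in\cC$, then $\EE_{\xi^N}[\Gamma^N_{\eta_t}(\Pi_NG)]\to\Gamma_{\rho_t}(G)$.
\end{lem}

\begin{proof}
By Theorem \ref{th:hl}, $\varrho^N:=\varrho_t^{\xi^N}\wto\rho_t$. If $a>0$, the convergence is strong by \eqref{enrho} and Lemma \ref{lem:comp}, and it is uniform if moreover $\nu>1$.

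The reservoir term of \eqref{GN} is affine in $\eta$. If $\cC=C_c^\infty(I)$, then $(\Pi_NG)^2V_N\to G^2V$ in $L^1$, and weak convergence of $\varrho^N$ is enough. If $\cC=C^\infty([0,1])$, we use $V_N\,dq\to b\delta_0$ and uniform convergence. The right reservoir is treated in the same way.

If $a=0$, the bulk term is at most $\cB_N(\Pi_NG)$, which tends to $0$. Let $a>0$. We have
\[
\EE_{\xi^N}\big[c(\eta_t(x),\eta_t(y))\big]=c(\varrho^N(x),\varrho^N(y))-2\phi_t^{\xi^N}(x,y).
\]
The measures $K_N$ have bounded mass and $|\nabla_u\Pi_NG|\le\|G'\|_\infty$. So the contribution of $\phi$ vanishes by Lemma \ref{lem:cor}. We may then replace $\varrho^N$ by $\rho_t$ and $\Pi_NG$ by $G$. What remains is the integral against $\frac12K_N$ of
\[
u\mapsto\int_0^{1-u}(\nabla_uG)^2\,c(\rho_t(q),\rho_t(q+u))\,dq .
\]
This function is continuous on $[0,1]$, and its integral against $\frac12K$ is $\Gamma^0_{\rho_t}(G)$.
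\end{proof}

\subsection{The Gaussian limit}
We shall need the next proposition on two time scales, so we list its hypotheses separately. In its statement, $\cE$, $\cC$, $\rho$ and $\Gamma$ stand for any objects satisfying them.

\begin{prop}\label{prop:clt}
For some time scale, suppose the following.
\begin{enumerate}[i)]
\item $\cE_N\to\cE$ in the sense of Mosco. The space $\cC$ consists of bounded functions and is dense in the domain of $\cE$ for the form norm. For $G\in\cC$, $\cE_N(\Pi_NG)\to\cE(G)$.
\item Let $s\ge0$, $t>0$ and $\xi^N\wto\rho_s$. Under $\PP_{\xi^N}$, the law of $\eta_t$ is associated to $\rho_{s+t}$, and $\EE_{\xi^N}[\Gamma^N_{\eta_t}(\Pi_NG)]\to\Gamma_{\rho_{s+t}}(G)$ for $G\in\cC$. Here $\Gamma_{\rho_s}$ are quadratic forms, measurable in $s$, with $0\le\Gamma_{\rho_s}\le\cE$.
\end{enumerate}
Let $\mu_N$ be associated to $\rho_0$. Then, for $t\ge0$ and $f$ in the $L^2$ closure of $\cC$, the variables $Z_t^N(f)$ converge jointly to the centered Gaussian field with covariance \eqref{cov}, and they are asymptotically independent of $\eta_0$.
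\end{prop}

\begin{proof}
By the remark at the start of this section, applied to conditional characteristic functions, it suffices to start from deterministic configurations $\xi^N\wto\rho_0$.

Fix $G\in\cC$ and let $X_s=\Gamma^N_{\eta_s}(\Pi_NG)-\Gamma_{\rho_s}(G)$, which is uniformly bounded. For $0<s<s'$, the Markov property, hypothesis ii) and the same remark show that $\EE[X_{s'}\,|\,\eta_s]\to0$ in probability. So $\EE[X_sX_{s'}]\to0$. By dominated convergence,
\begin{equation}\label{qv}
\int_0^tX_s\,ds\to0\quad\text{in }L^2(\PP_{\xi^N}).
\end{equation}

By linearity it is enough to study $\sum_jZ^N_{t_j}(f_j)$. By Lemma \ref{lem:conc} i), we may assume that $f_j\in\cC$. With $T=\max t_j$, this sum equals $M_T^N(F^N)$, where
\[
F_s^N=\sum_j\mathbf 1_{s<t_j}P^N_{t_j-s}f_j,\qquad\text{and we put}\quad F_s=\sum_j\mathbf 1_{s<t_j}P_{t_j-s}f_j .
\]
The map $s\mapsto F_s$ is piecewise continuous for the form norm. Given $\ve>0$, choose a step function $s\mapsto G_s\in\cC$ with $\cE(F_s-G_s)\le\ve$ for all $s\le T$. For each $s$, hypothesis i) gives
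\[
\cE_N(F_s^N-\Pi_NG_s)=\la-A_NF_s^N,F_s^N-2G_s\ra+\cE_N(\Pi_NG_s)\to\cE(F_s-G_s).
\]
The left-hand side is bounded uniformly in $s$, by \eqref{spec}. Since $\Gamma^N_\eta\le\cE_N$, the triangle inequality gives
\[
\Big|\Big(\int_0^t\Gamma^N_{\eta_s}(F_s^N)\,ds\Big)^{1/2}-\Big(\int_0^t\Gamma^N_{\eta_s}(\Pi_NG_s)\,ds\Big)^{1/2}\Big|\le\sqrt{\ve T}+o(1).
\]
The same bound holds for the limiting forms. Use \eqref{qv} and let $\ve\to0$. We find that the predictable quadratic variation of $M_t^N(F^N)$ converges in probability to $\int_0^t\Gamma_{\rho_s}(F_s)\,ds$, for each $t\le T$.

The jumps are $O(n^{-1/2})$. A sequence of martingales with uniformly vanishing jumps, whose continuous predictable quadratic variations converge in probability to a deterministic continuous function, converges to the Gaussian martingale with that variance \cite[Theorem 7.1.4]{EK}. This proves the proposition.
\end{proof}

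On the admissible time scale, hypothesis i) is given by Proposition \ref{prop:mosco} and Lemma \ref{lem:core}. Hypothesis ii) is given by Theorem \ref{th:hl} and Lemma \ref{lem:rep}. By \eqref{mean},
\begin{equation}\label{Y}
Y_t^N(f)=Y_0^N(P_t^Nf)+Z_t^N(f).
\end{equation}
The variance bound on $Y_0^N$ allows us to replace $P_t^Nf$ by $P_tf\in L^2(I)$. This proves the convergence of finite-dimensional distributions in item 1 of Theorem \ref{th:fl}.

\subsection{Tightness}
Fix $G\in\cC$ and an integer $T$. We show that the modulus of continuity on $[0,T]$ of each term in \eqref{Y} is small in probability, as $N\to\infty$ and then the time increment tends to zero. This completes the proof of item 1.

For the first term, the spectral theorem gives $\|A_NP_t^NG\|^2\le\cE_N(\Pi_NG)/t$. Hence
\[
\EE\int_0^T|\partial_tY_0^N(P_t^NG)|^{4/3}\,dt\lesssim\int_0^Tt^{-2/3}dt,
\]
and H\"older's inequality concludes.

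For the second term, let $s<t$. We have $Z_t^N(G)-Z_s^N(G)=M_t^N(F)$, with
\[
F_{s'}=P^N_{t-s'}G-\mathbf 1_{s'<s}P^N_{s-s'}G .
\]
By \eqref{spec} and the inequality $(1-e^{-y})^2\le y$,
\[
\int_0^t\cE_N(F_{s'})\,ds'\le(t-s)\,\cE_N(\Pi_NG)+\tfrac12\|P^N_{t-s}G-\Pi_NG\|^2\lesssim t-s .
\]
Take $t-s=2^{-j}$, and apply \eqref{exp} with $|\lambda|$ a small multiple of $\min(2^{j/2},\sqrt n)$. We get
\[
\PP\big(|Z_t^N(G)-Z_s^N(G)|>Cj\,(2^{-j/2}+n^{-1/2})\big)\lesssim e^{-j}.
\]
Take a union bound over the dyadic intervals of all levels $j$ with $j_0\le j\le\lceil3\log_2n\rceil$. Inside the intervals of the last level, use Lemma \ref{lem:conc} iii) with $k=4\log n$. Outside an event of probability $O((2/e)^{j_0}+n^{-1})$, the modulus of continuity at distance $2^{-j_0}$ is then
\[
O\Big(\sum_{j\ge j_0}j2^{-j/2}+n^{-1/2}\log^2n\Big),
\]
as required.

\subsection{The stationary state}
We prove item 2 of Theorem \ref{th:fl}. The measures $\mu_N^{ss}$ are associated to $\bar\rho$, and the variance bound is Lemma \ref{lem:conc} ii). By linearity it suffices to find the limit of $Y_0^N(f)$ for a single $f\in L^2(I)$. By stationarity, this variable has the same law as $Y_0^N(P_T^Nf)+Z_T^N(f)$, for every $T$.

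Outside the Neumann case,
\[
\limsup_N\EE[Y_0^N(P_T^Nf)^2]\le\tfrac12\|P_Tf\|^2,
\]
which vanishes as $T\to\infty$. By Proposition \ref{prop:clt}, $Z_T^N(f)$ converges to a centered Gaussian variable with variance $\int_0^T\Gamma_{\bar\rho}(P_sf)\,ds$. We conclude by letting $T\to\infty$.

In the Neumann case, write $\chi=\chi(\bar\rho)$ with $\bar\rho=\frac{\alpha+\beta}2$. We first treat $f=1$, on the time scale $\Theta_N/b_N$. We apply Proposition \ref{prop:clt} with $\cC$ the constants, $\rho_s\equiv\bar\rho$, $\cE(1)=2$ and $\Gamma_{\bar\rho}(1)=4\chi$. Hypothesis i) is Lemma \ref{lem:slow} i).

To check hypothesis ii), let $\xi^N\wto\bar\rho$ and $t>0$. Here we keep the notation of the admissible time scale. By the uniformity in time in Theorem \ref{th:hl}, the law of $\eta_{t/b_N}$ is associated to $\bar\rho$. Its mean profile $\varrho^N$ satisfies
\[
\cB_N(\varrho^N)\le2\cF_N(\bar\rho^N)+2b_N/t\lesssim b_N,
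\]
because $\cF_N(\bar\rho^N)\le\cF_N(0)\le2b_N$. So Lemma \ref{lem:slow} ii) gives
\[
b_N^{-1}\,\EE_{\xi^N}\big[\Gamma^N_{\eta_{t/b_N}}(1)\big]\to c(\bar\rho,\alpha)+c(\bar\rho,\beta)=4\chi .
\]
The argument of the previous case now applies on this time scale. It shows that $Y_0^N(1)$ converges to a centered Gaussian variable with variance $\int_0^\infty4\chi e^{-4s}ds=\chi$.

For general $f$ we return to the admissible time scale, where $\Gamma_{\bar\rho}=2\chi\cE$ and $P_Tf\to\la f,1\ra$ as $T\to\infty$. Up to an error which is small in $L^2$ for large $T$, we can replace $Y_0^N(P_T^Nf)$ by $\la f,1\ra Y_0^N(1)$. The variable $Z_T^N(f)$ is asymptotically independent of $Y_0^N(1)$, and Gaussian with variance $\chi(\|f\|^2-\|P_Tf\|^2)$. As $T\to\infty$, the two variances add up to $\chi\|f\|^2$.\qed

\appendix

\section{Uniqueness of weak solutions}\label{app:un}

\begin{lem}\label{lem:core}
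The form $\cE$ is closed, and $\cC$ is dense in $\cD$ for the norm $(\|f\|^2+\cE(f))^{1/2}$. The closure of $\cD$ in $L^2$ is $L^2(I)$.
\end{lem}

\begin{proof}
We use two classical facts about the Sobolev space $\mathcal H^{\nu/2}(0,1)$ for $1<\nu\le2$: it embeds compactly in $C([0,1])$, and $C^\infty([0,1])$ is dense in it (see \cite{DNPV} for $\nu<2$). By the first fact and Fatou's lemma, $\cE$ is lower semicontinuous, hence closed. The second fact proves the density when $\cC=C^\infty([0,1])$, since then $V=0$.

Let $\cC=C_c^\infty(I)$. If $f_k\to f$ in $L^2$ and $\cE(f_k)$ is bounded, then $f_k\to f$ weakly in $\cD$. A closed subspace of $\cD$ is weakly closed. So it suffices to approximate in $L^2$ with bounded energy, and we may do so in several steps.

Every $f\in\cD$ vanishes outside $I$, and by truncation we may assume that $f$ is bounded. We next reduce to functions with compact support in $I$.
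\begin{itemize}
\item If $a=0$, multiply $f$ by the indicators of compact subintervals of $I$.
\item If $a>0$ and $\nu>1$, then $b=\infty$. So $f$ is continuous and vanishes at the end points of $I$. The functions $\operatorname{sign}(f)(|f|-\ve)_+$ have compact support in $I$ and energy at most $\cE(f)$.
\item If $a>0$ and $\nu\le1$, then $I=(0,1)$. Let $\zeta_\ve$ be equal to $0$ within distance $\ve$ of $\{0,1\}$, equal to $1$ beyond distance $2\ve$, and linear in between. Then $\omega_{\zeta_\ve}(u)^2\lesssim\min(u^2/\ve,\ve)$, and so
\[
\cB(\zeta_\ve)\lesssim\int_0^1\min(u^2/\ve,\ve)\,u^{-2}du\le2 .
\]
Therefore $\cE(f\zeta_\ve)\le2\cE(f)+2\|f\|_\infty^2\,\cB(\zeta_\ve)$ is bounded.
\end{itemize}
Finally we mollify a function $f$ with compact support in $I$. The potential is bounded near this support. Mollification does not increase $D_f(u)$ for small $u$, and $D_f(u)\le4\|f\|^2/u^2$ for the other values of $u$. So the energy stays bounded.

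The last statement follows from $C_c^\infty(I)\subset\cD\subset L^2(I)$.
\end{proof}

\begin{lem}\label{lem:un}
If $q_*<\frac12$, then \eqref{rho} is the only weak solution in the sense of Definition \ref{def:weak}.
\end{lem}

\begin{proof}
Since $\bar\rho$ is a minimizer, we have $\cF(\bar\rho+f)=\cF(\bar\rho)+\cE(f)$ and $\cF'(\bar\rho+f;G)=\cE(f,G)$ for $f,G\in\cD$. So \eqref{rho} satisfies both conditions of the definition, by the spectral theorem. It takes values in $[0,1]$, because by Theorem \ref{th:hl} it is a weak limit of profiles.

For uniqueness we integrate in time, as in \cite[Appendix A]{BGJ1}. Let $\delta_t$ be the difference of two solutions, and put $U_t=\int_0^t\delta_s\,ds$, which belongs to $\cD$. Then $\la\delta_t,G\ra+\cE(U_t,G)=0$ for $G\in\cC$. By Lemma \ref{lem:core} this extends to all $G\in\cD$. The choice $G=U_t$ gives $\frac d{dt}\|U_t\|^2\le0$ a.e., so $U\equiv0$. Hence $\la\delta_t,G\ra=0$ for all $t$ and all $G\in\cC$, which gives $\delta_t=0$ on $I$. Outside $I$, item 1 of the definition prescribes the solution for almost every $t$. Thus the two solutions agree for almost every $t$, and for every $t$ on $I$.
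\end{proof}

\section{Computations involving the generator}\label{app:gen}

For a function $F$ of unordered pairs of distinct sites, let
\begin{align*}
A_N^{(2)}F(x,y)={}&\Theta_N\sum_{z\in\Lambda_N\setminus\{x,y\}}\big\{p(z-x)[F(z,y)-F(x,y)]+p(z-y)[F(x,z)-F(x,y)]\big\}\\
&-\big[(V_N+\check V_N)(x)+(V_N+\check V_N)(y)\big]F(x,y),
\end{align*}
and put $T_s=e^{sA_N^{(2)}}$.

\begin{lem}\label{lem:gen}
Formula \eqref{duh} holds for all $\alpha,\beta\in[0,1]$. If $\alpha=\beta=0$ and $\xi$ consists of two particles at $z$ and $w$, then $\EE_\xi[\eta_s(x)\eta_s(y)]=T_s(\{x,y\},\{z,w\})$.
\end{lem}

\begin{proof}
The exchange of $\eta(x)$ and $\eta(y)$ does not affect their product. Therefore $F_t(x,y)=\EE_\xi[\eta_t(x)\eta_t(y)]$ satisfies
\[
\partial_tF_t(x,y)=A_N^{(2)}F_t(x,y)+S_N(x)\varrho_t^\xi(y)+S_N(y)\varrho_t^\xi(x).
\]
For $\alpha=\beta=0$ we have $S_N=0$, which gives the second claim.

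The product $\varrho_t^\xi(x)\varrho_t^\xi(y)$ satisfies the same equation, with one more term on the right-hand side. This term comes from the jumps between $x$ and $y$ in \eqref{AN}, and it equals
\[
\Theta_N\,p(y-x)\,[\varrho_t^\xi(y)-\varrho_t^\xi(x)]^2 .
\]
Subtracting the two equations and using $\phi_0^\xi=0$, we obtain \eqref{duh} from Duhamel's formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} M. Ayala and J. Zimmer, \emph{Hydrodynamic limits and non-equilibrium fluctuations for the symmetric inclusion process with long jumps}, arXiv:2410.21933.

\bibitem{BMNS} R. Baldasso, O. Menezes, A. Neumann and R. R. Souza, \emph{Exclusion process with slow boundary}, J. Stat. Phys. 167 (2017).

\bibitem{BCGS} C. Bernardin, P. Cardoso, P. Gon\c calves and S. Scotta, \emph{Hydrodynamic limit for a boundary driven super-diffusive symmetric exclusion}, Stochastic Process. Appl. (2023); arXiv:2007.01621.

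\bibitem{BGJS} C. Bernardin, P. Gon\c calves, M. Jara and S. Scotta, \emph{Equilibrium fluctuations for diffusive symmetric exclusion with long jumps and infinitely extended reservoirs}, Ann. Inst. Henri Poincar\'e Probab. Stat. (2022); arXiv:2002.12841.

\bibitem{BGJ1} C. Bernardin, P. Gon\c calves and B. Jim\'enez-Oviedo, \emph{Slow to fast infinitely extended reservoirs for the symmetric exclusion process with long jumps}, Markov Process. Related Fields (2019); arXiv:1702.07216.

\bibitem{BGJ2} C. Bernardin, P. Gon\c calves and B. Jim\'enez-Oviedo, \emph{A microscopic model for a one parameter class of fractional Laplacians with Dirichlet boundary conditions}, Arch. Ration. Mech. Anal. (2021); arXiv:1803.00792.

\bibitem{ZR} C. Bernardin, P. Gon\c calves, B. Jim\'enez-Oviedo and S. Scotta, \emph{Non-equilibrium stationary properties of the boundary driven zero-range process with long jumps}, J. Stat. Phys. (2022); arXiv:2201.07573.

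\bibitem{BJ} C. Bernardin and B. Jim\'enez-Oviedo, \emph{Fractional Fick's law for the boundary driven exclusion process with long jumps}, ALEA (2017); arXiv:1603.01234.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS Press, 2001.

\bibitem{DPS} L. Dello Schiavo, L. Portinale and F. Sau, \emph{Scaling limits of random walks, harmonic profiles, and stationary non-equilibrium states in Lipschitz domains}, Ann. Appl. Probab. (2024); arXiv:2112.14196.

\bibitem{DNPV} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012).

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

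\bibitem{Fa} A. Faggionato, \emph{Random walks and exclusion processes among random conductances on random infinite clusters: homogenization and hydrodynamic limit}, Electron. J. Probab. 13 (2008).

\bibitem{FGN} T. Franco, P. Gon\c calves and A. Neumann, \emph{Non-equilibrium and stationary fluctuations of a slowed boundary symmetric exclusion}, Stochastic Process. Appl. 129 (2019).

\bibitem{GJMN} P. Gon\c calves, M. Jara, O. Menezes and A. Neumann, \emph{Non-equilibrium and stationary fluctuations for the SSEP with slow boundary}, Stochastic Process. Appl. 130 (2020).

\bibitem{GS} P. Gon\c calves and S. Scotta, \emph{Diffusive to super-diffusive behavior in boundary driven exclusion}, Markov Process. Related Fields (2022); arXiv:2004.03978.

\bibitem{Ja} M. Jara, \emph{Hydrodynamic limit of the exclusion process in inhomogeneous media}, in Dynamics, Games and Science II, Springer, 2011.

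\bibitem{Li} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{Mo} U. Mosco, \emph{Composite media and asymptotic Dirichlet forms}, J. Funct. Anal. 123 (1994).

\bibitem{Na} K. Nagy, \emph{Symmetric random walk in random environment in one dimension}, Period. Math. Hungar. 45 (2002).

\bibitem{Po} A. C. Ponce, \emph{A new approach to Sobolev spaces and connections to $\Gamma$-convergence}, Calc. Var. Partial Differential Equations 19 (2004).

\bibitem{Sp} H. Spohn, \emph{Long range correlations for stochastic lattice gases in a non-equilibrium steady state}, J. Phys. A 16 (1983).

\bibitem{Ts} K. Tsunoda, \emph{Hydrostatic limit for exclusion process with slow boundary revisited}, arXiv:1902.06210.

\end{thebibliography}

\end{document}
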